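\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\rbf}{\mathbf r}
\newcommand{\Ai}{\mathcal A}
\newcommand{\Mi}{\mathcal M}
\newcommand{\orho}{\overline\rho}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\Conv}{\operatorname{Conv}}

\title{Stability from effective edge speeds\\ and clusters of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Toom's theorem determines which deterministic monotone cellular automata on $\Z^d$ are stable against small noise. When the update rules are themselves random, Swart, Szab\'o and Toninelli found sufficient conditions for stability and suggested that the answer should be governed by effective edge speeds. We define lower and upper effective edge speeds and prove that they give criteria for stability and for complete instability, respectively. On $\Z^d$, the stability criterion contains the earlier conditions. We prove their conjecture that a shrinker applied with probability $r$ is stable, show that its critical noise parameter is of order $r$, and prove the conjectured asymptotics $\pc(r)\sim cr$ for cooperative branching. We also show that Toom's rule with a random orientation is stable in the whole parameter region where this was conjectured. Finally, a recursion for clusters of zeros raises the lower bound on $\pc$ from $1/12000$ to $1/175$ for Toom's rule, and from $7.7\cdot10^{-13}$ to $6\cdot10^{-6}$ for a random majority rule on the triangular lattice.
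\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Monotone cellular automata}

Let $\phi_1,\ldots,\phi_m:\{0,1\}^{\Z^d}\to\{0,1\}$ be nondecreasing, non-constant maps, each depending on a finite set of coordinates $\Delta(\phi_k)$. We write $|\cdot|$ for the Euclidean norm and fix an integer $R\geq1$ such that $|j|\leq R$ on all these sets. Let $\rbf$ be a probability distribution on $\{1,\ldots,m\}$ and let $p\in[0,1]$.

We use two independent sources of randomness on space-time $\Z^d\times\Z$. The first is a field of i.i.d.\ labels $\kappa(i,t)$ with law $\rbf$. The second is a set $D$ of \emph{defective} points, containing each point independently with probability $p$. The cellular automaton $\Phi^p$ evolves by
\begin{equation}\label{evol}
X_t(i):=\begin{cases}0&\text{if }(i,t)\in D,\\
\phi_{\kappa(i,t)}\big(X_{t-1}(i+\cdot)\big)&\text{otherwise}\end{cases}
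\qquad(i\in\Z^d,\ t\geq1).
\end{equation}
We call $\Phi^0$ the \emph{unperturbed} evolution and $\kappa$ its \emph{intrinsic randomness}. Unless another initial state is named, $X_0\equiv1$. Then $\P[X_t(0)=1]$ decreases to a limit $\orho(p)$, which is the density of the maximal trajectory \cite[Lemma~15]{SST24}. It is nonincreasing in $p$, and we put $\pc:=\sup\{p:\orho(p)>0\}$.

\subsection{Stability}

One calls $\Phi^0$ \emph{stable} if $\orho(p)\to1$ as $p\to0$, and \emph{completely unstable} if $\pc=0$. A finite set $A$ with $\phi(1_A)=1$ is a \emph{one-set} of $\phi$. We write $\Ai(\phi)$ for the collection of minimal one-sets and $\Conv$ for the convex hull. The deterministic case is settled by \cite[Thms~5 and~6]{Too80}; see also \cite[Thm~2 and Prop.~3]{SST24}.

\begin{theorem}[Toom's stability theorem]\label{T:Toom}
Let $m=1$. If $\bigcap_{A\in\Ai(\phi_1)}\Conv(A)=\emptyset$, then $\Phi^0$ is stable. Otherwise it is completely unstable.
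\end{theorem}

For a linear form $\ell$ on $\R^d$, the \emph{edge speed} of $\phi$ is
\[
\eps_\phi(\ell):=\max_{A\in\Ai(\phi)}\min_{j\in A}\ell(j).
\]
It measures how far a half-space $\{\ell\geq a\}$ of ones advances when $\phi$ is applied everywhere. A \emph{polar function} of dimension $\sigma\geq2$ is a family $L=(L_1,\ldots,L_\sigma)$ of linear forms with sum zero.

For automata with intrinsic randomness, Swart, Szab\'o and Toninelli \cite[Thm~9]{SST24} proved stability when $\sum_s\min_k\eps_{\phi_k}(L_s)>0$ for some polar function. In \cite[Thms~10 and~11]{SST25} they obtained two abstract bounds on Toom's Peierls sum, which they applied to three models. They also gave an example, expected to be stable, for which that sum diverges.

In Subsections~\ref{S:maj} and~\ref{S:shr} we improve their results for all three models and prove their conjecture on shrinkers. Subsection~\ref{S:vote} concerns a conjecture from \cite{SST24}. Our general criteria are stated in Subsection~\ref{S:eff}, and related work is discussed in Subsection~\ref{S:disc}. The proofs are in Sections~\ref{S:block}--\ref{S:shrink}.

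\subsection{Toom's rule and the triangular lattice}\label{S:maj}

Toom's rule $\phi^{\rm NEC}$ on $\Z^2$ returns the majority of $x(0,0)$, $x(1,0)$ and $x(0,1)$.

\begin{theorem}[Toom's rule]\label{T:NEC}
For the deterministic automaton defined by $\phi^{\rm NEC}$, one has $1-\orho(p)\leq\frac74p$ for all $p\leq1/175$. In particular, $\pc\geq1/175$.
\end{theorem}

Earlier lower bounds are $2.8\cdot10^{-6}$ \cite[Thm~1.4]{HS22} and $1/12000$ \cite[Thm~3]{SST25}, the latter being the best we know of. Theorem~\ref{T:NEC} is within a factor ten of the value $\pc\approx0.053$ found by simulation in \cite{SST25}.

Next, let $b_1:=(1,1)$, $b_2:=(-1,0)$, $b_3:=(0,-1)$, and let $\phi_k$ $(k=1,2,3)$ be the majority over $\{0\}\cup\{b_l:l\neq k\}$. With $\rbf$ uniform, this is the model on the triangular lattice from \cite[Subsection~1.4]{SST25}.

\begin{theorem}[Triangular lattice]\label{T:tri}
For this automaton, $1-\orho(p)\leq5p$ for all $p\leq6\cdot10^{-6}$. In particular, $\pc\geq6\cdot10^{-6}$.
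\end{theorem}

The bound in \cite[Thm~4]{SST25} is $\pc\geq7.7\cdot10^{-13}$.

\subsection{Shrinkers and the identity map}\label{S:shr}

Following \cite{SST25}, we call $\phi$ a \emph{shrinker} if there is a polar function with
\begin{equation}\label{shr}
\eps_\phi(L_s)\geq0\quad(1\leq s\leq\sigma)\qquad\text{and}\qquad\sum_{s=1}^\sigma\eps_\phi(L_s)>0.
\end{equation}
Examples are $\phi^{\rm NEC}$ and the cooperative branching map $\phi^{\rm coop}(x):=x(0,0)\vee[x(1,0)\wedge x(0,1)]$. Consider the automaton that uses $\phi_1:=\phi$ with probability $r$ and the identity map $\phi_2(x):=x(0)$ with probability $1-r$. We write $\orho(p,r)$ and $\pc(r)$ for its density and critical parameter.

\begin{theorem}[Shrinkers]\label{T:shr}
Let $\phi$ be a shrinker.
\begin{enumerate}
\item For each $\eta>0$ there is a $c>0$ such that $\orho(p,r)\geq1-\eta$ whenever $0<r\leq1$ and $p\leq cr$. In particular, $\Phi^0$ is stable for every $r>0$.
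\item There are constants $0<c_1\leq c_2<\infty$ such that $c_1r\leq\pc(r)\leq c_2r$ for all $0<r\leq1$.
\item If $\phi(x)\geq x(0)$ for all $x$, then $\lim_{r\to0}\pc(r)/r$ exists and lies in $(0,\infty)$.
\end{enumerate}
\end{theorem}

Part~(i) proves \cite[Conjecture~12]{SST25}. It covers the example with a divergent Peierls sum in \cite[Subsection~2.9]{SST25}. For $\phi^{\rm coop}$, \cite[Thm~5]{SST25} gives $\orho(p,r)\to1$ when $r\to0$ and $p\leq cr^2$. By part~(i) it is enough that $p/r\to0$. This cannot be weakened, since $1-\orho(p,r)\geq p/(p+r)$, as one sees by looking at the last time the origin was defective or used $\phi$. Part~(iii) applies to $\phi^{\rm coop}$ and proves the conjecture $\pc(r)\sim cr$ from \cite[Subsection~1.5]{SST25}.

\subsection{Voting in a random direction}\label{S:vote}

Let $\phi_1:=\phi^{\rm NEC}$ and let $\phi_2,\phi_3,\phi_4$ be its rotations. They take the majority of the centre and its north and west, south and west, and south and east neighbours, respectively.

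\begin{theorem}[Random direction voting]\label{T:vote}
If $\rbf(1)\neq\rbf(3)$ or $\rbf(2)\neq\rbf(4)$, then $\Phi^0$ is stable.
\end{theorem}

This is the stability half of \cite[Conjecture~11]{SST24}. It says that an arbitrarily small bias in the orientation is enough. Theorems~\ref{T:shr} and~\ref{T:vote} also give stability of the two automata left undecided in \cite[Subsection~2.9]{SST25}: Toom's rule mixed with the identity, and the case $\rbf(1)=\rbf(2)=\frac12$ above.

\subsection{Effective edge speeds}\label{S:eff}

We return to the general setting. Started from $x$, the unperturbed evolution satisfies $X_t(i)=\phi^t_i(x(i+\cdot))$ for a random monotone, non-constant map $\phi^t_i$ that depends only on coordinates $j$ with $|j|\leq Rt$. Put $V^\ell_t(i):=\eps_{\phi^t_i}(\ell)$. We define the \emph{lower} and \emph{upper effective edge speeds} by
\begin{align*}
\eps^-(\ell)&:=\sup\big\{a:\ \P[V^\ell_t(i)\geq at\text{ for all }|i|\leq t]\to1\text{ as }t\to\infty\big\},\\
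\eps^+(\ell)&:=\inf\big\{a:\ \P[V^\ell_t(i)\leq at\text{ for all }|i|\leq t]\to1\text{ as }t\to\infty\big\}.
\end{align*}
No rate of convergence is required. By translation invariance and a union bound, the convergence extends from $\{|i|\leq t\}$ to windows of diameter $O(t)$, uniformly in their position. Define closed convex sets $W^+\subset W^-$ by
\[
W^\pm:=\{v\in\R^d:\ell(v)\geq\eps^\pm(\ell)\text{ for all linear forms }\ell\}.
\]

\begin{theorem}[Effective edge speeds]\label{T:eff}\leavevmode
\begin{enumerate}
\item If $W^-=\emptyset$, then $\Phi^0$ is stable. This holds in particular if $\sum_s\eps^-(L_s)>0$ for some polar function $L$.
\item If $W^+$ has nonempty interior, then $\Phi^0$ is completely unstable.
\end{enumerate}
\end{theorem}

When $m=1$, both sets equal the intersection in Theorem~\ref{T:Toom}. Whenever $\eps^-=\eps^+$, Theorem~\ref{T:eff} decides stability except in the borderline case where $W^-=W^+$ is nonempty but has no interior.

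For a condition that can be checked from the rules alone, put
\[
\Mi(\ell):=\sum_{k=1}^m\rbf(k)\min_{A\in\Ai(\phi_k)}\sum_{j\in A}e^{-\ell(j)}.
\]

\begin{theorem}[Moment criterion]\label{T:mom}
Suppose that there are a polar function $L$ and constants $\lambda_1,\ldots,\lambda_\sigma>0$ such that
\begin{equation}\label{mom}
\sum_{s=1}^\sigma\lambda_s^{-1}\log\Mi(\lambda_sL_s)<0.
\end{equation}
Then $W^-=\emptyset$, so $\Phi^0$ is stable.
\end{theorem}

Letting all $\lambda_s\to\infty$ recovers \cite[Thm~9]{SST24}. In our setting, the hypotheses of either abstract bound of \cite{SST25} imply \eqref{mom} with all $\lambda_s$ equal; see Remark~\ref{R:comp}.

\subsection{Discussion and open problems}\label{S:disc}

Theorems~\ref{T:shr}--\ref{T:mom} use a block comparison with a deterministic automaton. This idea is not new. It goes back to Bramson and Gray \cite{BG91} and to Gray \cite{Gra99}, who proved a continuous-time analogue of the stability statement in Theorem~\ref{T:shr}, with his own definition of a shrinker. Hartarsky and F.~Toninelli \cite{HT24} used such a comparison for cooperative contact processes.

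The closest work is that of Chakraborty and Lee \cite{CL26}, who give a block criterion for monotone systems in continuous time and allow anisotropic blocks. Lemma~\ref{L:block} below is a discrete-time variant of their comparison. They build the deterministic automaton from half-spaces that every update rule preserves, at least one of which advances. Theorems~\ref{T:eff} and~\ref{T:mom} need no preserved half-space. In Theorem~\ref{T:vote}, if all $\rbf(k)$ are positive, then the only preserved half-planes are parallel to the axes, and these never move.

Theorems~\ref{T:NEC} and~\ref{T:tri} start from the decomposition of a cluster into earlier clusters joined by forks. This comes from the versions of Toom's proof by Berman and Simon \cite{BS88} and G\'acs \cite{Gac21}. Instead of counting contours, we turn it into a closed inequality for connection probabilities, in the spirit of the tree-graph bounds of Aizenman and Newman \cite{AN84}.

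Several questions remain open. We do not know when $\eps^-=\eps^+$, and we do not treat the borderline case of Theorem~\ref{T:eff}. We do not prove the other half of \cite[Conjecture~11]{SST24}, which predicts instability when $\rbf(1)=\rbf(3)$ and $\rbf(2)=\rbf(4)$. Finally, the abstract bounds of \cite{SST25} are quantitative and hold on any countable group, whereas Theorems~\ref{T:eff} and~\ref{T:mom} are qualitative and concern $\Z^d$ only.

\section{Comparison with a deterministic automaton}\label{S:block}

\subsection{Blocks}

A random field on $\Z^{d+1}$ is \emph{$b$-dependent} if its restrictions to any two sets at distance more than $b$ are independent. By \cite[Thm~0.0]{LSS97}, for each $b$ and $q>0$ there is a $\delta>0$ such that every $b$-dependent $\{0,1\}$-valued field with marginals at least $1-\delta$ stochastically dominates the i.i.d.\ field of density $1-q$. Combined with Theorem~\ref{T:Toom}, this gives the following.

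\begin{lemma}[Dependent noise]\label{L:dep}
Let $A_1,\ldots,A_\sigma\subset\Z^d$ be finite and nonempty, with $\bigcap_s\Conv(A_s)=\emptyset$. For all $b,\eta>0$ there is a $\delta>0$ with the following property. If the points of $\Z^{d+1}$ are declared open in a $b$-dependent way, each with probability at least $1-\delta$, then the process
\[
Y_0\equiv1,\qquad Y_k(z):=1_{\{(z,k)\text{ is open}\}}\bigvee_{s=1}^\sigma\bigwedge_{j\in A_s}Y_{k-1}(z+j)
\]
satisfies $\P[Y_k(z)=1]\geq1-\eta$ for all $z$ and $k\geq0$.
\end{lemma}

Fix $1\leq d'\leq d$, and let $S_n$ be the linear map that multiplies the first $d'$ coordinates by $n$ and leaves the others unchanged. Fix an integer $M$ and compact convex sets
\[
C_1,\ldots,C_\sigma\subset[-M,M]^d\qquad\text{with}\qquad C_1\cap\cdots\cap C_\sigma=\emptyset.
\]
For integers $n,T\geq1$, run the unperturbed evolution from the indicator of $i+S_nC_s$, holding it at zero outside $i+S_n[-M,M]^d$. Let $E_s(i)$ be the event that it has a one at $(i,T)$.

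\begin{lemma}[Block comparison]\label{L:block}
For each $\eta>0$ there are an integer $K$ and a $\delta\in(0,1)$, depending only on $\eta,d',M$ and the sets $C_s$, such that $\orho(p)\geq1-\eta$ whenever, for some $T$ and some multiple $n$ of $K$,
\begin{equation}\label{blk}
\P\big[E_s(i)\text{ for all }s\text{ and all }i\in\Z^d\cap S_n[0,1)^d\big]\geq1-\delta
\qquad\text{and}\qquad pTn^{d'}\leq\delta.
\end{equation}
\end{lemma}

\begin{proof}
By compactness, we can choose $K$ so that the convex sets
\[
C'_s:=C_s+\big([-1/K,1/K]^{d'}\times\{0\}^{d-d'}\big)
\]
still have empty intersection. Put $A_s:=\Z^d\cap S_KC'_s$, so that $\bigcap_s\Conv(A_s)=\emptyset$. Write $n=KN$ and partition $\Z^d$ into the blocks $B(z):=\Z^d\cap S_N(z+[0,1)^d)$.

Let $i\in B(z)$, $j\in\Z^d\cap S_nC_s$ and $i+j\in B(z+z')$. Then $|z'_l-j_l/N|\leq1$ for $l\leq d'$ and $z'_l=j_l$ for $l>d'$, so $z'\in A_s$. Hence
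\begin{equation}\label{incl}
\Z^d\cap(i+S_nC_s)\subset\bigcup_{z'\in A_s}B(z+z')\qquad(i\in B(z)).
\end{equation}
If some $A_s$ is empty, then $E_s(i)$ is impossible and there is nothing to prove.

Call $(z,k)$ open if the events $E_s(i)$, shifted in time by $(k-1)T$, hold for all $s$ and all $i\in B(z)$, and there is no defective point in
\[
\big(B(z)+S_n[-M,M]^d\big)\times\big((k-1)T,kT\big].
\]
Openness is determined by $\kappa$ and $D$ in this set, which has at most $(2M+1)^dn^{d'}T$ lattice points. The range of dependence is therefore bounded in terms of $K,M,d$. By \eqref{blk}, each point is open with probability at least $1-\delta-(2M+1)^d\delta$.

By \eqref{incl}, monotonicity and induction on $k$, we have $X_{kT}(i)\geq Y_k(z)$ for all $i\in B(z)$. For small $\delta$, the claim now follows from Lemma~\ref{L:dep}.
\end{proof}

\subsection{Stability and instability}

\begin{proof}[Proof of Theorem~\ref{T:eff}]
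(i) Consider the compact convex sets
\[
C(\ell,a):=\{z\in\R^d:|z|\leq R,\ \ell(z)\geq a\},
\]
where $\ell$ is any linear form and $a<\eps^-(\ell)$. Their intersection is contained in $W^-=\emptyset$. So finitely many of them, say $C_s=C(\ell_s,a_s)$, already have empty intersection.

We apply Lemma~\ref{L:block} with $d'=d$, $M=R$ and $T=n$. The boundary condition in $E_s(i)$ is then too far away to affect $(i,n)$. If $V^{\ell_s}_n(i)\geq a_sn$, then $\phi^n_i$ has a one-set inside $nC_s$, so $E_s(i)$ holds. The first condition in \eqref{blk} therefore holds for large $n$. For such an $n$, the second holds for all small $p$. This proves stability. For the last sentence of (i), note that any $v\in W^-$ gives $\sum_s\eps^-(L_s)\leq\sum_sL_s(v)=0$.

(ii) We show that large balls of zeros tend to grow. Suppose that $W^+$ contains the closed ball with centre $v$ and radius $4\alpha>0$. Then $\eps^+(\ell)\leq\ell(v)-4\alpha$ for every $\ell$ of norm one. Put $R':=R+|v|$, choose a finite $(\alpha/R')$-net $\mathcal L$ in the forms of norm one, and fix $K\geq R'$ with $2\alpha K\geq R'^2$. Call $i$ \emph{slow} if
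\[
V^\ell_T(i)\leq(\ell(v)-3\alpha)T\qquad(\ell\in\mathcal L).
\]

Let $c\in\R^d$, and suppose that the initial state vanishes at all sites within distance $KT$ of $c$. We claim that
\begin{equation}\label{grow}
X_T(i)=0\quad\text{for every slow $i$ with }|i+vT-c|\leq(K+\alpha)T.
\end{equation}
Write $y:=i+vT-c=|y|u$ with $|u|=1$, and take $\ell\in\mathcal L$ within $\alpha/R'$ of $\langle u,\cdot\rangle$. Each minimal one-set of $\phi^T_i$ contains a $j$ such that $w:=j-vT$ satisfies $\ell(w)\leq-3\alpha T$. Since $|w|\leq R'T$, we get $\langle u,w\rangle\leq-2\alpha T$, and hence
\[
|i+j-c|^2=|y+w|^2\leq|y|^2-4\alpha T|y|+R'^2T^2\leq K^2T^2.
\]
The last inequality holds at $|y|=0$ and at $|y|=(K+\alpha)T$ by the choice of $K$, and in between by convexity. So every minimal one-set, translated by $i$, contains an initial zero. This proves \eqref{grow} for the unperturbed evolution, and by monotonicity for every $p$.

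For $z,k\in\Z$, let $Q(z,k)$ be the set of sites within distance $KT$ of $(\alpha Tz,0,\ldots,0)-kvT$. Call $(z,k)$ open if all sites of $Q(z,k)$ are slow for the evolution from time $(k-1)T$ to time $kT$. This field depends only on $\kappa$. Its range of dependence is bounded uniformly in $T$, and its marginals tend to one uniformly as $T\to\infty$. By \eqref{grow}, if $(z,k)$ is open and $X_{(k-1)T}$ vanishes on $Q(z,k-1)$ or on $Q(z+1,k-1)$, then $X_{kT}$ vanishes on $Q(z,k)$.

Fix $p,\eta>0$ and apply Lemma~\ref{L:dep} in dimension one with $A_1=\{0\}$ and $A_2=\{1\}$. If $T$ is large, then for each $n$, with probability at least $1-\eta$, there are open points $(z_k,k)$, $1\leq k\leq n$, with $z_n=0$ and $z_{k-1}\in\{z_k,z_k+1\}$. Select such points as a function of $\kappa$. Given $\kappa$, the sets $Q(z_k,k)\times\{kT\}$ are entirely defective independently, each with probability at least $q:=p^{(2KT+1)^d}$. If one of them is, then $X_{nT}$ vanishes on $Q(0,n)$. Therefore $\orho(p)\leq\eta+(1-q)^n$. Let $n\to\infty$ and then $\eta\to0$.
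\end{proof}

\subsection{A first moment bound}\label{S:paths}

Choose $A_k\in\Ai(\phi_k)$ for each $k$. A \emph{path} from $(i,T)$ is a sequence $i=i_T,i_{T-1},\ldots,i_0$ with $i_{t-1}-i_t\in A_{\kappa(i_t,t)}$ for $1\leq t\leq T$. We need two facts.

First, if the unperturbed evolution starts with ones at the endpoints $i_0$ of all paths from $(i,T)$, then it has ones along all these paths, by induction on time. This stays true if sites visited by none of the paths are held at zero.

Second, labels at different times are independent, so for any weights $\omega_k(j)\geq0$,
\begin{equation}\label{paths}
\E\Big[\sum_{\text{paths}}\ \prod_{t=1}^T\omega_{\kappa(i_t,t)}(i_{t-1}-i_t)\Big]
=\Big(\sum_{k=1}^m\rbf(k)\sum_{j\in A_k}\omega_k(j)\Big)^T.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:mom}]
Given $\ell$, let the sets $A_k$ attain the minima in $\Mi(\ell)$. By the first fact, the displacements $i_0-i$ of the paths from $(i,T)$ form a one-set of $\phi^T_i$. So on the event $V^\ell_T(i)<aT$, some path has $\ell(i_0-i)<aT$. Markov's inequality and \eqref{paths} with $\omega_k(j)=e^{-\ell(j)}$ give
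\[
\P[V^\ell_T(i)<aT]\leq\big(e^a\Mi(\ell)\big)^T.
\]
A union bound over $|i|\leq T$ shows that $\eps^-(\ell)\geq-\log\Mi(\ell)$. Any $v\in W^-$ would thus satisfy $L_s(v)\geq-\lambda_s^{-1}\log\Mi(\lambda_sL_s)$ for each $s$. Summing over $s$ contradicts \eqref{mom}.
\end{proof}

\begin{remark}[Comparison with the abstract bounds]\label{R:comp}
In this remark we use the notation of \cite[Subsection~1.7]{SST25}, where $L$ is a linear polar function on space-time. Both theorems there require $C_\bullet=B_\bullet\prod_s\gamma^\bullet_s<1$. In both, $\gamma^\bullet_s\geq\beta_{s,k}\alpha^\bullet_{s,k}$; for the second theorem this follows from $\beta^s_k\geq\beta^s_{s,k}\geq\beta_{s,k}$. By the definitions of these constants,
\[
\sum_k\rbf(k)\sum_{j\in A_{s,k}}e^{-\lambda L_s(j)}
\leq\gamma^\bullet_s\sum_k\hat\rbf_s(k)\sum_j\mathbf a^\bullet_{s,k}(j).
\]
The double sum on the right is at most $1$, and for $s=\sigma$ it is at most $B_\bullet$. Take the product over $s$. The time components of the $L_s$ cancel, so the spatial part $L'$ of $\lambda L$ satisfies $\prod_s\Mi(L'_s)\leq C_\bullet<1$. This is \eqref{mom} for $L'$ with all $\lambda_s=1$.
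\end{remark}

\subsection{Voting in a random direction}

We first study a single row that lies below a row of ones. Write $r_k:=\rbf(k)$, $a:=r_1-r_3$ and $b:=r_2-r_4$. If the northern neighbour is one and the southern neighbour is zero, then the four rules of Subsection~\ref{S:vote} replace $\xi(i)$ by
\[
\xi(i)\vee\xi(i+1),\qquad\xi(i)\vee\xi(i-1),\qquad\xi(i)\wedge\xi(i-1),\qquad\xi(i)\wedge\xi(i+1),
\]
respectively. Let $(\xi_t)$ be the unperturbed automaton on $\Z$ that uses these maps with probabilities $r_1,\ldots,r_4$.

\begin{lemma}[A single row]\label{L:row}
Assume that $a+b>0$, and let $a'<a$ and $b'<b$. If $\xi_0$ is the indicator of $[a'n,\infty)$, or of $(-\infty,-b'n]$, then $\P[\xi_n(0)=0]$ tends to zero exponentially fast in $n$.
\end{lemma}

\begin{proof}
Reflection of $\Z$ interchanges $a$ and $b$, so it suffices to treat the first case. For $q>1$ put $H_t:=\sum_iq^i(1-\xi_t(i))$, which is finite. Let $P_t$ be the sum of $q^i$ over all $i$ with $(\xi_t(i),\xi_t(i+1))=(0,1)$, and let $Q_t$ be the same sum for the pattern $(1,0)$. Then
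\[
P_t-Q_t=\sum_iq^i\big(\xi_t(i+1)-\xi_t(i)\big)=(1-q^{-1})H_t.
\]
A zero at $i$ flips with probability $r_1\xi_t(i+1)+r_2\xi_t(i-1)$. A one at $i$ flips with probability $r_3(1-\xi_t(i-1))+r_4(1-\xi_t(i+1))$. With $a_q:=r_1-r_3q$ and $b_q:=r_2q-r_4$, this gives
\[
\E[H_{t+1}-H_t\mid\xi_t]=-a_qP_t-b_qQ_t=-a_q(1-q^{-1})H_t-(a_q+b_q)Q_t.
\]
For $q$ close to one we have $a_q+b_q>0$, so dropping the last term gives an upper bound. Since $H_0\leq q^{a'n}q/(q-1)$,
\[
\P[\xi_n(0)=0]\leq\E[H_n]\leq\frac q{q-1}\Big[q^{a'}\big(1-a_q(1-q^{-1})\big)\Big]^n.
\]
The expression in square brackets is $1-(a-a')(q-1)+O((q-1)^2)$, which is less than one for $q$ close to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:vote}]
A quarter turn of the lattice replaces $(a,b)$ by $(-b,a)$. Since $(a,b)\neq(0,0)$, we may assume that $a+b>0$. Choose $a'<a$ and $b'<b$ with $a'+b'>0$; both lie in $(-1,1)$. With $I:=[-1,1]$, set
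\begin{gather*}
C_1:=I\times\{0\},\qquad C_2:=\Conv\big((I\times\{1\})\cup([a',1]\times\{0\})\big),\\
C_3:=\Conv\big((I\times\{1\})\cup([-1,-b']\times\{0\})\big).
\end{gather*}
These sets have empty intersection because $-b'<a'$. We apply Lemma~\ref{L:block} with $d=2$, $d'=1$, $M=1$ and $T=n$, so that only the horizontal direction is rescaled.

The state at $(i,n)$ does not depend on sites at horizontal distance more than $n$ from $i$. In the definition of $E_s(i)$, we may therefore extend the box to a horizontal strip, and the initial segments to full rows and half-rows. Every rule preserves a full row of ones, so $E_1(i)$ always holds. For $s=2,3$, the row above $i$ remains full, so the row of $i$ dominates the process $\xi$. By Lemma~\ref{L:row}, $E_2(i)$ and $E_3(i)$ fail with exponentially small probability.

The window in \eqref{blk} has $n$ sites. Hence \eqref{blk} holds if we first take $n$ large and then $p$ small.
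\end{proof}

\section{Clusters of zeros}\label{S:clus}

\subsection{Decomposition of a cluster}

Let $X_0\equiv1$. A \emph{zero} is a point $(i,t)$ with $X_t(i)=0$. The \emph{parents} of $(i,t)$ are the points $(i+j,t-1)$ with $j\in\Delta(\phi_{\kappa(i,t)})$. We link each non-defective zero to all its parents that are zeros. A \emph{$t$-cluster} is a connected component of the graph of zeros at times at most $t$ that contains a point at time $t$.

Let $\tau_t(i_1,\ldots,i_n)$ be the probability that $(i_1,t),\ldots,(i_n,t)$ lie in one $t$-cluster. The points need not be distinct. In particular, $\tau_t(0,0)=\P[X_t(0)=0]$ and $\tau_0\equiv0$. We call the elements of
\[
F:=\bigcup_{k=1}^m\{j-j':j,j'\in\Delta(\phi_k),\ j\neq j'\}
\]
\emph{forks}, and regard them as displacements within a time slice.

We use Reimer's inequality \cite{Rei00} in the following form, which follows from the case of two events by induction. Under a product measure on a finite product of finite sets, the probability that events $E_1,\ldots,E_n$ are guaranteed by pairwise disjoint sets of coordinates is at most $\prod_l\P[E_l]$.

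\begin{lemma}[Disjoint clusters]\label{L:BK}
Let $I_1,\ldots,I_n\subset\Z^d$ be finite and nonempty. The probability that there are pairwise disjoint $t_l$-clusters $K_l\supset I_l\times\{t_l\}$ $(1\leq l\leq n)$ is at most $\prod_l\tau_{t_l}(I_l)$. If a given point is also required to be defective and to lie outside these clusters, then the bound can be multiplied by $p$.
\end{lemma}

\begin{proof}
Take a finite connected subset of $K_l$ that contains $I_l\times\{t_l\}$. Add all points that can be reached from it by following links backwards in time. This gives a finite connected set $K'_l\subset K_l$.

Consider any other realisation of $(\kappa,D)$ that agrees with the given one on $K'_l$. By monotonicity and induction on time, all points of $K'_l$ are still zeros, and so the links between them are still present. Thus the disjoint sets $K'_l$ guarantee the respective connection events. Defectiveness of a point is guaranteed by that point alone. Apply Reimer's inequality to the events that such guaranteeing sets exist inside a finite box, and let the box increase to all of space-time.
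\end{proof}

Fix one-sets $A_{s,k}\in\Ai(\phi_k)$ for $s=1,2,3$ and $1\leq k\leq m$. We call $s$ the \emph{charge}.

\begin{lemma}[One step back]\label{L:step}
Let $a_1,a_2,a_3$ be points at time $t$ in a $t$-cluster $K$. Then either $K$ is a single defective point, or there exist a $(t-1)$-cluster $K'\subset K$ and, for each $s$, a sequence of points at time $t-1$,
\[
v_0,v'_0,\ldots,v_{n-1},v'_{n-1},v_n\qquad(n=n_s\geq0),
\]
such that:
\begin{enumerate}
\item $v_0-a_s\in A_{s,\kappa(a_s)}\times\{-1\}$ and $v_n\in K'$;
\item for $0\leq l<n$, the points $v_l,v'_l$ lie in one $(t-1)$-cluster $K_{s,l}\subset K$, and $v_{l+1}-v'_l$ is a fork;
\item the clusters $K'$ and $K_{s,l}$ $(s=1,2,3,\ 0\leq l<n_s)$ are all distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
A defective point at time $t$ has no links to earlier times, so it is a $t$-cluster by itself. We may therefore assume that $K$ has no such point. Since $a_s$ is a non-defective zero, it has a zero parent $v_0$ as in (i).

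The points of $K$ at times less than $t$ form a disjoint union of $(t-1)$-clusters. Call two of these adjacent if some point of $K$ at time $t$ is linked to both. Adjacent clusters contain points that differ by a fork. The adjacency graph is connected because $K$ is.

Choose a tree in this graph that contains the clusters of the three points $v_0$, and let $K'$ be their median in the tree. The three paths in the tree that lead from these clusters to $K'$ meet only in $K'$. Following them gives the required sequences.
\end{proof}

\subsection{The triangular lattice}

Let $L$ be a polar function of dimension three. For $j=(j_1,j_2,j_3)\in(\Z^d)^3$ put
\[
\pi(j):=\sup_{i_1,i_2,i_3\in\Z^d}\P\big[j_s\in A_{s,\kappa(i_s,1)}\text{ for }s=1,2,3\big],
\]
and define
\[
\gamma:=\sum_j\pi(j)\,e^{-\sum_sL_s(j_s)},\qquad f:=\max_s\sum_{z\in F}e^{-L_s(z)}.
\]

\begin{proposition}[One-step bound]\label{P:one}
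If $\zeta\geq0$ satisfies $f\zeta<1$ and $p+\gamma\zeta(1-f\zeta)^{-3}\leq\zeta$, then $1-\orho(p)\leq\zeta$.
\end{proposition}

\begin{proof}
Since $L$ is polar, $\sum_sL_s(i_s)$ does not change when $i_1,i_2,i_3$ are translated together. Let
\[
Z_t:=\sum_{[i]}\tau_t(i_1,i_2,i_3)\,e^{\sum_sL_s(i_s)},
\]
where the sum runs over translation classes of triples. Then $Z_0=0$ and $Z_t\geq\P[X_t(0)=0]$. It suffices to show that $Z_{t-1}\leq\zeta$ implies $Z_t\leq\zeta$.

Keeping only the triples with $i_s=0$ whose other two entries are equal, we see that $\sum_z\tau_{t-1}(0,z)e^{-L_s(z)}\leq\zeta$. Write $*$ for convolution on $\Z^d$ and put $h:=\sum_{n\geq0}(\tau_{t-1}(0,\cdot)*1_F)^{*n}$. Then
\[
\sum_zh(z)e^{-L_s(z)}\leq(1-f\zeta)^{-1}\qquad(s=1,2,3).
\]
The labels at time $t$ are independent of the $(t-1)$-clusters. Lemmas~\ref{L:step} and~\ref{L:BK} therefore give, for each triple $i$,
\[
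\tau_t(i)\leq p\,1_{\{i_1=i_2=i_3\}}+\sum_{j,z\in(\Z^d)^3}\pi(j)\,h(z_1)h(z_2)h(z_3)\,\tau_{t-1}(i+j+z).
\]
For fixed $j$ and $z$, the map $i\mapsto i+j+z$ permutes the translation classes. Multiplying by $e^{\sum_sL_s(i_s)}$ and summing over classes yields $Z_t\leq p+\gamma(1-f\zeta)^{-3}Z_{t-1}\leq\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tri}]
We take the one-sets of \cite{SST25} and a multiple of the polar function used there. Thus $A_{s,s}:=\{b_l:l\neq s\}$, while $A_{s,k}:=\{0,b_l\}$ if $\{s,k,l\}=\{1,2,3\}$, and
\[
L(z):=(\log10)\,(-z_1-z_2,\ 2z_1-z_2,\ 2z_2-z_1).
\]
Then $L_s(b_s)=-2\log10$, and $L_s(b_l)=\log10$ for $l\neq s$.

We have $0\in A_{s,k}$ if and only if $k\neq s$. If $n$ charges with $j_s=0$ sit at the same site, then they exclude $n$ different labels there. The probability of avoiding these labels is $1-n/3\leq(2/3)^n$. Hence $\pi(j)\leq(2/3)^{\#\{s:j_s=0\}}$. Moreover, $\pi(j)=0$ unless $j_s\in\{0\}\cup\{b_l:l\neq s\}$ for each $s$. It follows that
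\[
\gamma\leq\big(\tfrac23+\tfrac2{10}\big)^3<0.651.
\]
The twelve forks are the vectors $\pm b_l$ and $b_l-b_{l'}$ $(l\neq l')$, so
\[
f=2\cdot10^3+10^2+2\cdot10+2+2\cdot10^{-1}+10^{-2}+2\cdot10^{-3}<2123.
\]
Take $\zeta:=5p\leq3\cdot10^{-5}$. Then $f\zeta<0.064$ and $\gamma(1-f\zeta)^{-3}<0.651/0.82<4/5$, so Proposition~\ref{P:one} applies.
\end{proof}

\subsection{Toom's rule}

For Toom's rule we refine the argument in two ways. We iterate Lemma~\ref{L:step} and record only the endpoints of each run of consecutive steps. We also use that the recursion needs only triples in which two points coincide.

\begin{proof}[Proof of Theorem~\ref{T:NEC}]
Give $(i_1,i_2,t)$ the new coordinates $u=(i_1,i_2,-t-i_1-i_2)$. The parents of $u$ are then $u+e_1,u+e_2,u+e_3$, where the $e_s$ are the unit vectors of $\Z^3$. The forks are $e_k-e_l$ $(k\neq l)$. The \emph{height} $z_1+z_2+z_3$ of a displacement $z$ is the number of time steps that it goes back. For charge $s$ we use the one-set $\{e_k:k\neq s\}$, and we put
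\[
P_s:=\{z\in\Z^3:z_s=0\text{ and }z_k\geq0\text{ for }k\neq s\}.
\]
This set has $n+1$ elements of height $n$.

For $v$ of height zero, let $\tau_t(v)$ be the probability that $u$ and $u+v$ lie in one $t$-cluster, where $u$ is any point at time $t$. By symmetry,
\[
B_t:=\sum_v\tau_t(v)\,10^{v_s}
\]
does not depend on $s$. We have $B_0=0$ and $B_t\geq\P[X_t(0)=0]$. Let $\beta:=1/100$, so that $\frac74p\leq\beta$. By induction, it suffices to prove that
\begin{equation}\label{goal}
B_{t'}\leq\beta\ \text{ for all }t'<t\qquad\text{implies}\qquad B_t\leq\tfrac74p.
\end{equation}

\medskip\noindent\emph{Step 1: decomposition.}
Suppose that $a_1:=u$ and $a_2=a_3:=u+v$ lie in one $t$-cluster. The case where this cluster is a single defective point contributes $p$ to $B_t$. In the other case, apply Lemma~\ref{L:step}, then apply it to the three endpoints in $K'$, and so on. All zeros at time one are defective. So after some number $N\geq1$ of applications, $K'$ is a single defective point $w$.

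The clusters $K_{s,l}$ of each stage are disjoint from the cluster $K'$ of that stage, which contains everything found afterwards. Hence the clusters $K_{s,l}$ of all stages are pairwise disjoint and do not contain $w$.

We record the route of charge $s$ from $a_s$ to $w$ as a list of displacements:
\begin{itemize}
\item a \emph{head} in $P_s\setminus\{0\}$, which is the sum of the steps taken before the route reaches a cluster $K_{s,l}$ or the point $w$;
\item a \emph{tail}, which is a possibly empty sequence of pairs $(y,z)$, one for each cluster $K_{s,l}$ crossed. Here $y$ is the displacement $v'_l-v_l$ across the cluster, and $z\in F+P_s$ is the sum of the next fork and the steps taken before the next such cluster or $w$ is reached.
\end{itemize}
Each list has total height $N$. Given $u$, the three lists determine $v$, $w$ and the entry and exit points of all the clusters. By Lemma~\ref{L:BK}, three given lists occur with probability at most $p$ times a factor $\tau_{t'}(y)$ for each pair $(y,z)$. Here the time $t'<t$ is determined by the heights of the earlier entries in the list.

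Let $d^s:=w-a_s$ be the sum of the list of charge $s$. Then $d^2=d^3$, and this vector has height $N$. Therefore
\begin{equation}\label{span}
v_1=d^1_1-d^2_1=d^1_1+d^2_2+d^3_3-N.
\end{equation}
So the weight $10^{v_1}$ equals $10^{-N}$ times a factor $10^{y_s+z_s}$ for each pair $(y,z)$ in the tail of each charge $s$. The heads have weight one.

\medskip\noindent\emph{Step 2: summation.}
Among the elements $z\in F+P_s$ of height $n$, there are $n+2$ with $z_s=1$ and $n+2$ with $z_s=-1$. The remaining ones have $z_s=0$; their number is $n+3$ if $n\geq1$ and $2$ if $n=0$. The sum $f_n$ of $10^{z_s}$ over all these elements is thus
\[
f_0=22.2,\qquad f_n=11.1n+23.2\quad(n\geq1).
\]
By the hypothesis in \eqref{goal}, each sum over $y$ contributes at most $\beta$. The total weight of the tails of height $n$, including the factors $\tau_{t'}(y)$, is therefore at most $g_n$, where for small $x$
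\begin{equation}\label{gen}
\sum_{n\geq0}g_nx^n=\sum_{l\geq0}\Big(\beta\sum_{n\geq0}f_nx^n\Big)^l=\frac{(1-x)^2}{q(x)},
\qquad q(x):=0.778-1.899x+1.01x^2.
\end{equation}
For fixed $N$, the lists of charge $1$ have total weight at most
\[
\Gamma_N:=\sum_{k=1}^N(k+1)g_{N-k}.
\]
For charges $2$ and $3$, the tails determine the heads. Indeed, the tails fix the heights of both heads and, since $d^2=d^3$, also their difference. The head of charge $2$ has second coordinate zero and the head of charge $3$ has third coordinate zero. So the difference fixes the second and third coordinates of both heads, and the heights fix the first. These two charges together thus have total weight at most $U_N^2$, where $U_N:=\sum_{k=1}^Ng_{N-k}$. We conclude that
\begin{equation}\label{Bt}
B_t\leq p\Big(1+\sum_{N\geq1}10^{-N}\Gamma_NU_N^2\Big).
\end{equation}

\medskip\noindent\emph{Step 3: evaluation.}
By \eqref{gen},
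\[
\sum_{N\geq1}U_Nx^N=\frac{x-x^2}{q(x)},\qquad\sum_{N\geq1}\Gamma_Nx^N=\frac{2x-x^2}{q(x)}.
\]
The first values, with $U_N$ and $\Gamma_N$ rounded to four decimals, are
\[
\begin{array}{c|cccc}
N&1&2&3&4\\\hline
U_N&1.2853&1.8520&2.8519&4.5569\\
\Gamma_N&2.5707&4.9894&8.8412&15.1030\\
10^{-N}\Gamma_NU_N^2&<0.425&<0.172&<0.072&<0.032
\end{array}
\]
Both sequences are positive and solve $0.778c_N=1.899c_{N-1}-1.01c_{N-2}$ for $N\geq3$. Both satisfy $c_4\leq1.75c_3$. Since $(1.899-1.01/1.75)/0.778<1.75$, induction gives $c_N\leq1.75c_{N-1}$ for all $N\geq4$. As $1.75^3/10<0.54$, the series in \eqref{Bt} is at most
\[
0.425+0.172+0.072+\frac{0.032}{1-0.54}<\frac34.
\]
This proves \eqref{goal}.
\end{proof}

\section{Shrinkers}\label{S:shrink}

In this section we prove Theorem~\ref{T:shr}. We write $\Delta:=\Delta(\phi)\cup\{0\}$ and let $\nu$ be the number of elements of $\Delta$.

\subsection{Bounds that are uniform in the update probability}

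\begin{proof}[Proof of Theorem~\ref{T:shr} (i) and (ii)]
Let $L$ be as in \eqref{shr} and let $A_s\in\Ai(\phi)$ attain the maximum in $\eps_\phi(L_s)$. Let $a$ be the largest cardinality of the sets $A_s$, put $\theta:=1/(4\log(2a))$, and define compact convex sets
\[
C_s:=\{uz:\theta\leq u\leq6a,\ z\in\Conv(A_s)\}.
\]
Since $\eps_\phi(L_s)\geq0$, we have $L_s\geq\theta\eps_\phi(L_s)$ on $C_s$. A common point $z$ of these sets would satisfy $0=\sum_sL_s(z)>0$, so their intersection is empty.

We apply Lemma~\ref{L:block} with $d'=d$, $M:=6aR$ and $T:=\lceil n/r\rceil$, so that $n\leq rT\leq2n$. The constants $K$ and $\delta$ in that lemma do not depend on $r$.

Fix $s$. Consider the paths from $(i,T)$ of Subsection~\ref{S:paths}, with the one-set $A_s$ for $\phi$ and $\{0\}$ for the identity. For each path, let $J$ be the number of its steps at which $\phi$ is used. By \eqref{paths},
\[
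\E\Big[\sum_{\text{paths}}u^J\Big]\leq(1-r+rau)^T\leq e^{rT(au-1)}\qquad(u>0).
\]
Taking $u=1/(2a)$ and $u=e$, respectively, we find that
\begin{align*}
\P[\text{some path has }J\leq\theta n]&\leq(2a)^{\theta n}e^{-n/2}=e^{-n/4},\\
\P[\text{some path has }J\geq6an]&\leq e^{-6an+2ean}\leq e^{-n/4}.
\end{align*}
If neither event occurs, then every path stays within distance $Mn$ of $i$, and its displacement lies in $J\Conv(A_s)\subset nC_s$. In that case $E_s(i)$ holds.

Fix a multiple $n$ of $K$ with $2\sigma n^de^{-n/4}\leq\delta$. Then \eqref{blk} holds for all $0<r\leq1$ and $p\leq\delta r/(2n^{d+1})$. This proves (i), and the choice $\eta=1/2$ gives the lower bound in (ii).

For the upper bound, note that $\phi(x)\leq\sum_{j\in\Delta}x(j)$. Hence
\[
\P[X_t(0)=1]\leq(1-p)(1+\nu r)\,\P[X_{t-1}(0)=1].
\]
The factor is less than one if $p\geq\nu r$, so $\pc(r)\leq\nu r$.
\end{proof}

\subsection{Existence of the limit}

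From now on we assume that $\phi(x)\geq x(0)$ for all $x$. We compare many steps of an automaton that updates rarely with one step of an automaton that updates more often.

\begin{lemma}[Change of time step]\label{L:mesh}
Let $p,r,p',r'\in(0,1)$ and $n\geq1$. Put $u:=1-(1-r')^n$ and $w:=1-(1-p')^n$. If
\begin{equation}\label{mesh}
w(1-u)^{-\nu}\leq p\qquad\text{and}\qquad u(1-\nu p)\geq r,
\end{equation}
then $\orho(p',r')\geq\orho(p,r)$.
\end{lemma}

\begin{proof}
Run the automaton with parameters $(p',r')$ for $n$ steps from a state $x$. Let $U(i)$ indicate that $\kappa(i,t)=1$ for some $1\leq t\leq n$, and let $Z(i)$ indicate that $(i,t)\in D$ for some $1\leq t\leq n$. These variables are independent, with means $u$ and $w$. Put
\[
G(i):=U(i)\prod_{j\in\Delta}\big(1-Z(i+j)\big).
\]
The state of a site with $Z(i)=0$ does not decrease during these $n$ steps. It follows that
\begin{equation}\label{dom}
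X_n(i)\geq\big(1-Z(i)\big)\Big(x(i)\vee\big[G(i)\,\phi(x(i+\cdot))\big]\Big).
\end{equation}
If $G$ and $Z$ were independent i.i.d.\ fields with means $r$ and $p$, then the right-hand side would be one step of the automaton with parameters $(p,r)$. We show that $(G,1-Z)$ stochastically dominates the corresponding product measure.

Given $Z$, the variables $G(i)$ are independent. Let $I$ be a finite set and $g\in\{0,1\}^I$. Changing $Z(j)$ from $1$ to $0$ affects at most $\nu$ factors of the product $\P[G|_I=g\mid Z]$. Each of them changes from $1_{\{g(i)=0\}}$ to at least $(1-u)1_{\{g(i)=0\}}$. By Bayes' formula,
\begin{equation}\label{bayes}
\P\big[Z(j)=1\,\big|\,G|_I,\ (Z(k))_{k\neq j}\big]\leq\frac w{w+(1-w)(1-u)^\nu}\leq w(1-u)^{-\nu}\leq p.
\end{equation}
For $i\notin I$, the variable $U(i)$ is independent of $(Z,G|_I)$. So \eqref{bayes} and a union bound give
\begin{equation}\label{bayes2}
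\P\big[G(i)=1\,\big|\,G|_I\big]\geq u(1-\nu p)\geq r.
\end{equation}
On any finite set, reveal first the values of $G$ and then those of $Z$, one at a time. By \eqref{bayes2} and \eqref{bayes}, they can be coupled step by step to independent Bernoulli variables $G^*(i)\leq G(i)$ and $Z^*(i)\geq Z(i)$ with means $r$ and $p$. This is the required domination.

By \eqref{dom}, from every initial state, $n$ steps with parameters $(p',r')$ dominate one step with parameters $(p,r)$. Both evolutions are monotone, so we can iterate this comparison from the all-one state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:shr} (iii)]
By (ii), $c:=\limsup_{r\to0}\pc(r)/r$ lies in $(0,\infty)$. Fix $0<\alpha<\beta<c$, and choose $\gamma>1$ with $\alpha\gamma<\beta$. For all sufficiently small $r>0$,
\begin{equation}\label{strict}
(1-e^{-\alpha\gamma r})e^{\nu\gamma r}<\beta r\qquad\text{and}\qquad(1-e^{-\gamma r})(1-\nu\beta r)>r.
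\end{equation}
Fix such an $r$ for which also $p:=\beta r<\pc(r)$.

For $r'>0$ put $p':=\alpha r'$ and $n:=\lceil\gamma r/r'\rceil$. As $r'\to0$, the quantities in Lemma~\ref{L:mesh} satisfy $u\to1-e^{-\gamma r}$ and $w\to1-e^{-\alpha\gamma r}$. By \eqref{strict}, condition \eqref{mesh} holds for all small $r'$, and therefore
\[
\orho(\alpha r',r')\geq\orho(p,r)>0.
\]
This shows that $\liminf_{r'\to0}\pc(r')/r'\geq\alpha$. Since $\alpha<c$ was arbitrary, the limit exists and equals $c$.
\end{proof}

\end{document}
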